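# A short proof of the normal approximation of subgraph counts in the random-connection model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be the standardized number of copies of a connected graph with $r$ vertices in a Poisson random-connection model. We show in about a page that the Kolmogorov distance from $W$ to the normal law is at most $\frac12\sqrt{\mathbb EW^4-3}$. The tools are the Mecke formula and the Harris–FKG inequality. A second short argument estimates all cumulants, in all regimes at once. This gives a simple proof of the main results of Liu and Privault. It also improves the exponent in their rates from $1/(4r-2)$ to the optimal $1/2$.

## 1. Introduction

Let $\mu$ be a diffuse probability measure on $\mathbb R^d$, let $H:\mathbb R^d\times\mathbb R^d\to[0,1]$ be symmetric and measurable, and let $\lambda>0$ and $0<p\le1$. The *random-connection model* $\Gamma$ has as its vertex set a Poisson process $\eta$ of intensity $\lambda\mu$. Given $\eta$, distinct vertices $x,y$ are joined independently with probability $pH(x,y)$.

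A *copy* of a finite graph $F$ is an injective map $V(F)\to\eta$ that takes edges to edges. If $F$ has $v(F)$ vertices and $e(F)$ edges, put
$$
w(F)=\lambda^{v(F)}p^{e(F)},\qquad t(F)=\int\prod_{ij\in E(F)}H(x_i,x_j)\,\mu^{v(F)}(dx)\le 1 .
$$

Fix a connected graph $G$ on $[r]=\{1,\dots,r\}$, with $r\ge2$, and let $N$ be its number of copies. We assume only that $t:=t(G)>0$, since otherwise $N=0$ almost surely. Let $\kappa_n$ be the $n$th cumulant of $N$, let $\Phi$ be the standard normal distribution function, and put
$$
m=\kappa_1,\qquad \sigma^2=\kappa_2,\qquad W=\frac{N-m}{\sigma},\qquad d_K=\sup_z|\mathbb P(W\le z)-\Phi(z)|.
$$

### Known results

Let $\zeta=\max\{e(F)/(v(F)-1):F\subseteq G,\ v(F)\ge2\}$. Liu and Privault [8, Sections 6–7] proved the following as $\lambda\to\infty$. They assume lower bounds on $t(U)$ for connected unions $U$ of copies of $G$.

* **Dilute regime,** $\lambda p^\zeta\to\infty$. Here $d_K\le C\lambda^{-1/(4r-2)}$, and
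$$
(n-1)!\,p^{ne(G)}(K_1\lambda)^{1+(r-1)n}\le\kappa_n\le n!^r\,p^{ne(G)}(K_2\lambda)^{1+(r-1)n}.
$$
* **Sparse regime,** $p\asymp\lambda^{-\alpha}$ with $\alpha\ge1$. Here $K_1\le\kappa_n/\lambda^{r-\alpha e(G)}\le K_2\,n!^r$. If $G$ is a tree and $\alpha<r/(r-1)$, then $d_K\le C\lambda^{-(\alpha-(\alpha-1)r)/(4r-2)}$.

(The sparse regime is written $p\le K\lambda^{-\alpha}$ in [8], but the lower bounds and the rate require $p\asymp\lambda^{-\alpha}$.)

Their proof counts partition diagrams and identifies the dominant ones in each regime. It then applies the theorem of Saulis and Statulevičius [13], which converts bounds on all cumulants into a bound on $d_K$. In [9] they treat the remaining values of $p$ for strongly balanced $G$, with the same exponent $1/(4r-2)$. Heerten, Hirsch and Otto [6], building on Schulte and Thäle [15], also use diagrams and [13], for weighted models.

The exponent $1/2$ was known in related settings: for Poisson $U$-statistics, where the edges are not random [3, 14], for Erdős–Rényi graphs [11], and for dense graphon models with a fixed number of vertices [17].

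### Results

**Theorem 1.** Let $Q$ be the number of ordered pairs of copies of $G$, possibly equal, that share a vertex. Then
$$
d_K\le\frac{\sqrt{\operatorname{Var}Q}}{2\sigma^2}\le\frac{\sqrt{\kappa_4}}{2\kappa_2}=\frac12\sqrt{\mathbb EW^4-3}.
$$

Let $B_k$ be the number of partitions of a $k$-element set, and put
$$
\psi=\min\{w(F):F\subseteq G,\ v(F)\ge1\},\qquad D=w(G)/\psi .
$$

**Theorem 2.** For all $n\ge1$, we have $\;t^n\,\psi D^n\le\kappa_n\le B_{rn}\,\psi D^n$.

The two theorems give, for every connected $G$ and all $\lambda$ and $p$,
$$
d_K\le\frac{\sqrt{B_{4r}}}{2t^2\sqrt\psi}. \tag{1}
$$

**Corollary 3.** Fix $\delta\in(0,1]$ and suppose $t\ge\delta$. There is $C=C(r,\delta)$ such that the following hold for all $n\ge1$.

(a) If $\lambda p^\zeta\ge\delta$, then
$$
d_K\le C\lambda^{-1/2},\qquad (n-1)!\,t^{2n}\le\frac{\kappa_n}{\lambda^{1+(r-1)n}p^{ne(G)}}\le C\,n!^r .
$$

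(b) If $\lambda p\le1/\delta$, then
$$
d_K\le C\big(\lambda^rp^{e(G)}\big)^{-1/2},\qquad t\le\frac{\kappa_n}{\lambda^rp^{e(G)}}\le C\,n!^r .
$$

For a tree with $p\asymp\lambda^{-\alpha}$ we have $\lambda^rp^{e(G)}\asymp\lambda^{\alpha-(\alpha-1)r}$. So Corollary 3 contains all the statements from [8] quoted above. In [8] the measure $\mu$ may have any finite mass, and normalizing it only multiplies $\lambda$ by a constant. Our bounds involve $\mu$ and $H$ only through $t$, so they also cover the growing windows of [8].

### What is new, and what is borrowed

The main simplification is Theorem 1. It reduces normal approximation to the two cumulants $\kappa_2$ and $\kappa_4$, and its proof quotes no limit theorem. Theorem 2 replaces the separate analyses of the regimes by one estimate. To my knowledge, Theorem 1 and the rate (1) are new for this model.

Fourth-moment bounds for Poisson $U$-statistics were obtained by Malliavin calculus in [3, 14]. We use instead a size-bias coupling, as in Goldstein and Rinott [4], together with the idea of Shao and Zhang [16] of exploiting monotonicity in Stein's equation. The Harris–FKG inequality then removes the conditional variance that such arguments usually have to estimate. Formula (3) below is the diagram formula of [8], which we reprove by the standard argument. The upper bound in Theorem 2 adapts Ruciński's copy-by-copy estimate for Erdős–Rényi graphs [12].

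### Tools

We use two textbook facts. Throughout, "increasing" means nondecreasing. All our random variables are bounded by polynomials in $|\eta|$, so they have all moments.

**Mecke formula.** Let $\Gamma^x$ be $\Gamma$ with extra vertices $x_1,\dots,x_k$, joined to each other and to $\eta$ by the usual rule. For measurable $u\ge0$,
$$
\mathbb E\sum_{x_1,\dots,x_k\in\eta\ \text{distinct}}u(x,\Gamma)=\lambda^k\int\mathbb E\,u(x,\Gamma^x)\,\mu^k(dx). \tag{2}
$$
This is [7, Theorem 4.4], applied after averaging over the edges.

**Harris–FKG inequality.** Two increasing functions of finitely many independent Bernoulli variables have nonnegative covariance [5]. So do two square-integrable functions of a Poisson process that increase when a point is added [7, Theorem 20.4].

## 2. Cumulants count connected tuples

An $n$-tuple of copies of $G$, with repetitions allowed, is a map $[n]\times[r]\to\eta$. Its *shape* $\rho$ is the partition of $[n]\times[r]$ into the fibres of this map. The shape determines the union $U_\rho$ of the $n$ copies, as a simple graph on the blocks of $\rho$. We call the tuple and its shape *connected* if $U_\rho$ is connected.

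Tuples of shape $\rho$ correspond bijectively to copies of $U_\rho$. By (2), their expected number is $w(U_\rho)t(U_\rho)$. Both $w$ and $t$ are multiplicative over disjoint unions.

**Lemma 4.** The cumulant $\kappa_n$ is the expected number of connected $n$-tuples:
$$
\kappa_n=\sum_{\rho\ \text{connected}}w(U_\rho)\,t(U_\rho). \tag{3}
$$
Moreover, $\mathbb EQ=\sigma^2$ and $\operatorname{Var}Q\le\kappa_4$.

*Proof.* Call the sum $k_n$. Since $G$ is connected, a shape amounts to a partition $\pi$ of $[n]$, recording which copies lie in the same component, together with a connected shape for each block of $\pi$. By multiplicativity, $\mathbb EN^n=\sum_\pi\prod_{I\in\pi}k_{|I|}$ for all $n$. These are the relations that define cumulants recursively, so $k_n=\kappa_n$. The case $n=2$ says that $\mathbb EQ=\sigma^2$.

Next, $Q^2$ counts the quadruples made of two connected pairs. Those in which the two pairs are vertex-disjoint have expected number $(\mathbb EQ)^2$, by multiplicativity. All the others are connected. Hence $\mathbb EQ^2\le(\mathbb EQ)^2+\kappa_4$. ∎

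In particular $\sigma^2\ge m=t\,w(G)>0$, because $Q\ge N$.

## 3. Proof of Theorem 1

By Lemma 4, it suffices to prove that $d_K\le\varepsilon:=\sqrt{\operatorname{Var}Q}/(2\sigma^2)$.

**Step 1: plant a copy.** Independently of $\Gamma$, choose $X=(X_1,\dots,X_r)$ with density $t^{-1}\prod_{ij\in E(G)}H(x_i,x_j)$ with respect to $\mu^r$. Add these points to $\Gamma$ and draw the edges $X_iX_j$ for $ij\in E(G)$. Decide all other edges at the new points by the usual rule, and call the result $\Gamma^*$.

Let $Y\ge0$ be the number of copies of $G$ in $\Gamma^*$ that use a new point. Then $\Gamma^*$ has $N+Y$ copies, and we put $W^*=W+Y/\sigma$.

Restrict the sum in (2) to copies of $G$, and on the right condition on the edges of the copy being present. This gives
$$
\mathbb E\sum_{x\ \text{copy of }G}u(x,\Gamma)=m\,\mathbb E\,u(X,\Gamma^*).
$$
Let $g$ be bounded and measurable. Take first $u=g(W)$, and then $u=g(W)\cdot\#\{\text{copies sharing a vertex with }x\}$. We get
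$$
\mathbb E[Ng(W)]=m\,\mathbb E\,g(W^*),\qquad \mathbb E[Qg(W)]=m\,\mathbb E[Yg(W^*)]. \tag{4}
$$
In particular, $m\,\mathbb EY=\mathbb EQ=\sigma^2$.

If $g$ is also increasing, then
$$
\mathbb E[Yg(W)]\ \ge\ \mathbb E\Big[\mathbb E[Y\mid X,\eta]\;\mathbb E[g(W)\mid\eta]\Big]\ \ge\ \mathbb EY\;\mathbb E\,g(W). \tag{5}
$$
Both steps are the Harris–FKG inequality. For the first, given $X$ and $\eta$, the variables $Y$ and $g(W)$ are increasing in the independent edge indicators. For the second, $X$ is independent of $\eta$, and for fixed $X$ both conditional expectations increase when a point is added to $\eta$.

**Step 2: a two-sided bound.** Let $g$ be increasing, with values in an interval of length $1$, and define
$$
L(g)=\frac m\sigma\,\mathbb E\int_W^{W^*}g(y)\,dy-\mathbb E\,g(W).
$$
The integral lies between $Yg(W)/\sigma$ and $Yg(W^*)/\sigma$. Apply (5) to the first of these and (4) to the second. Since $\operatorname{Var}g(W)\le1/4$, we obtain
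$$
0\le L(g)\le\frac{\operatorname{Cov}(Q,g(W))}{\sigma^2}\le\varepsilon. \tag{6}
$$

**Step 3: Stein's equation.** Fix $z\in\mathbb R$. There is a bounded Lipschitz function $f$ such that, away from $z$,
$$
f'=g_1-g_2,\qquad\text{where}\quad g_1(y)=yf(y),\quad g_2(y)=\Phi(z)-\mathbf 1_{\{y\le z\}},
$$
and both $g_1$ and $g_2$ are increasing with values in $[\Phi(z)-1,\Phi(z)]$.

This is classical, and we include the verification. Let
$$
M(y)=\frac{1-\Phi(y)}{\Phi'(y)}=\int_0^\infty\exp(-ys-s^2/2)\,ds .
$$
Then $M'<0<M''$, so $yM(y)=1+M'(y)$ is increasing and less than $1$. Put $f(y)=(1-\Phi(z))M(-y)$ for $y\le z$, and $f(y)=\Phi(z)M(y)$ for $y\ge z$. The two formulas agree at $z$, and the stated properties follow.

The first identity in (4) says that $\frac m\sigma\,\mathbb E[f(W^*)-f(W)]=\mathbb E[Wf(W)]$. Therefore
$$
L(g_1)-L(g_2)=\frac m\sigma\,\mathbb E[f(W^*)-f(W)]-\mathbb E[Wf(W)]+\mathbb E\,g_2(W)=\Phi(z)-\mathbb P(W\le z).
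$$
By (6), the left side is a difference of two numbers in $[0,\varepsilon]$. Hence $d_K\le\varepsilon$. ∎

## 4. Proof of Theorem 2

**Upper bound.** Order the copies in a connected shape $\rho$ so that each copy $G'$ after the first meets the union $U$ of the earlier ones. Then $U\cap G'$ is a subgraph of $G'\cong G$ with at least one vertex, so
$$
w(U\cup G')=w(U)\,\frac{w(G)}{w(U\cap G')}\le w(U)\,D .
$$
Thus $w(U_\rho)\le w(G)D^{n-1}=\psi D^n$. Also $t(U_\rho)\le1$, and (3) has at most $B_{rn}$ terms.

**Lower bound.** Suppose $U$ is made from $k$ disjoint replicas of a graph $F$ by identifying the $k$ replicas of each vertex in a set $S\subseteq V(F)$. Let $q(x_S)$ be the integral defining $t(F)$ with the variables in $S$ held fixed. By $H\le1$ and Jensen's inequality,
$$
t(U)\ge\int q^k\,d\mu^{|S|}\ge t(F)^k. \tag{7}
$$

Now choose $F_0\subseteq G$ attaining the minimum $\psi$. Since $p\le1$, we may take $F_0$ to be induced. Gluing $n$ replicas of $G$ along $V(F_0)$ gives a connected shape $\rho$ with $w(U_\rho)=w(G)^n/\psi^{n-1}=\psi D^n$. By (7), $t(U_\rho)\ge t^n$. Keep only this term in (3). ∎

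## 5. Proof of Corollary 3

Recall that $B_k=\mathbb EP^k$, where $P$ is Poisson with mean $1$. Since $(P/\delta)^n\le n!\exp(P/\delta)$,
$$
\delta^{-rn}B_{rn}\le C_0\,n!^r,\qquad C_0=\mathbb E\exp(rP/\delta)<\infty. \tag{8}
$$

**(a)** Every nonempty $F\subseteq G$ satisfies $e(F)\le\zeta\,(v(F)-1)$, so
$$
w(F)\ge\lambda(\lambda p^\zeta)^{v(F)-1}\ge\delta^r\lambda .
$$
Hence $\psi\ge\delta^r\lambda$ and $\psi D^n=w(G)^n\psi^{1-n}\le\delta^{-rn}\lambda^{1+(r-1)n}p^{ne(G)}$. Both upper bounds now follow from (1), Theorem 2 and (8).

For the lower bound, let $U_n$ be a chain of $n$ replicas of $G$. Replicas $i$ and $i+1$ share their vertex $1$ if $i$ is odd, and their vertex $2$ if $i$ is even. There are no other coincidences, so $w(U_n)=\lambda^{1+(r-1)n}p^{ne(G)}$.

The graph $U_{2k}$ consists of two replicas of $U_k$ glued at a corresponding vertex, so $t(U_{2k})\ge t(U_k)^2$ by (7). Choose $j$ with $n\le2^j<2n$. As $U_n\subseteq U_{2^j}$,
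$$
t(U_n)\ge t(U_{2^j})\ge t^{2^j}\ge t^{2n}.
$$
For $n\ge2$, reordering the replicas gives at least $n!/2\ge(n-1)!$ distinct shapes, because the shape determines their order along the chain up to reversal. For $n=1$ there is one shape. Now apply (3).

**(b)** Since $G$ is connected, the vertices outside a nonempty subgraph $F$ can be added one at a time, each with a new edge. So $e(G)-e(F)\ge r-v(F)$, and
$$
w(G)/w(F)\le(\lambda p)^{r-v(F)}\le\delta^{-r}.
$$
Hence $\psi\ge\delta^rw(G)$ and $\psi D^n\le\delta^{-rn}w(G)$. The upper bounds follow as in (a). For the lower bound, keep in (3) the shape in which all $n$ copies are equal. ∎

## 6. Complements

**The exponent $1/2$ is optimal.** The distance $d_K$ is at least half the mass of any atom of $N$. In (a), take $H\equiv1$, $p=1$ and $\lambda\to\infty$. Then $N$ is a function of $|\eta|$, so it has an atom of mass at least $c\lambda^{-1/2}$. In (b), $N$ is integer-valued, so by Chebyshev's inequality it has an atom of mass at least $3/(16\sigma+4)$, and $\sigma^2\asymp\lambda^rp^{e(G)}$.

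**Concentration and moderate deviations.** For $n\ge3$, Theorem 2 and (8) with $\delta=t$ give
$$
0\le\frac{\kappa_n}{\sigma^n}\le t^{-n}B_{rn}\,\psi^{1-n/2}\le\frac{n!^r}{\Delta^{n-2}},\qquad \Delta=\frac{\sqrt\psi}{C_0}.
$$
This is the Statulevičius condition. As in [8], it has two further consequences by general theorems. By [2, Theorem 2.5], for $x\ge0$,
$$
\mathbb P(|W|\ge x)\le2\exp\Big(-\tfrac14\min\big\{2^{-r}x^2,\ (x\Delta)^{1/r}\big\}\Big).
$$
By [1, Theorem 1.1], $W/a_\lambda$ satisfies a moderate deviation principle with speed $a_\lambda^2$ and rate function $x^2/2$ whenever $1\ll a_\lambda\ll\Delta^{1/(2r-1)}$. These conclusions therefore hold for every connected $G$ whenever $\psi\to\infty$.

**Random geometric graphs** [10]. Let $p=1$ and $H(x,y)=\mathbf 1_{\{\|x-y\|\le R\}}$. Let $\mu$ be uniform on a fixed Borel set of finite positive volume, and put $\theta=\min(R,1)^d$.

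A fixed connected graph $U$ with $v$ vertices has $t(U)\asymp\theta^{v-1}$. For the upper bound, integrate along a spanning tree. For the lower bound, cover a fixed bounded set of $\mu$-measure at least $1/2$ by $O(1/\theta)$ disjoint cubes of diameter at most $R$. By Jensen's inequality, $v$ independent points fall in a common cube with probability at least $c\,\theta^{v-1}$.

In (3), $v(U_\rho)$ lies between $r$ and $1+(r-1)n$, and both extremes occur. So for each fixed $n$,
$$
\kappa_n\asymp\lambda(\lambda\theta)^{r-1}\max(1,\lambda\theta)^{(r-1)(n-1)} .
$$
Theorem 1 then gives $d_K\le C\big(\lambda\min(1,\lambda\theta)^{r-1}\big)^{-1/2}$. This contains the Kolmogorov bounds of [8, Section 8].
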